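# A Polynomial-Time Approximation Scheme for Unit Commitment over Arbitrary Horizons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unit commitment (UC) is the central scheduling problem of power system operation. It is strongly NP-hard, and its known performance guarantees are asymptotic, additive, or limited to one period or to few types of generators. This paper presents a deterministic polynomial-time approximation scheme (PTAS) for UC with any number of distinct generators and any horizon. The model has start-up costs, minimum up and down times, ramp limits, non-convex production costs, and linear network constraints with a fixed number of generator buses. The assumptions bound ratios between parameters of the same generator, so different generators may have arbitrarily different sizes, costs and time scales. All constraints are met exactly if each minimum down time is either bounded or already enforced by the start-up cost. Other minimum down times, up to a constant multiple of the generator's time scale, are met within a factor $1-\epsilon$. We also show that there is no fully polynomial scheme unless P=NP, and that the assumptions on costs and down times cannot be dropped.

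**Index Terms:** Unit commitment, approximation algorithms, ramp constraints, combinatorial optimization, PTAS.

## I. Introduction

Unit commitment decides which generating units run in each period of a planning horizon, and how much they produce. System operators solve it every day. Two features make it hard: (1) *indivisibility*, because a unit is either on or off, and (2) *temporal coupling*, because start-up costs, minimum up and down times, and ramp limits tie the periods together.

A single unit can be scheduled in polynomial time under convex quadratic costs [1]. With many units, UC is NP-hard for one period and strongly NP-hard for an arbitrary horizon [2]. Lagrangian relaxation has a relative duality gap that vanishes as the number of units grows [3], but this says little when large units carry much of the load. Error bounds are known for single-period UC [4]. A recent relax-and-round method has an additive error bound for each step of a rolling horizon, provided that a feasible rounding exists [5].

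The closest earlier result is due to Albers and Quedenfeld [6]. They study the right-sizing of data centers, which is UC with convex costs and without ramp limits, minimum up and down times, or a network. Their $(1+\epsilon)$-approximation takes time $O(T\epsilon^{-d}\prod_{j=1}^d\log m_j)$ for $T$ periods and $d$ types with $m_j$ machines of type $j$. It allows time-dependent costs, but it is exponential in the number of types. In a power system, every unit may be of a different type.

This paper gives a PTAS for units whose data do not change over time, under the assumptions of Sec. II-C. We know of no earlier approximation scheme for UC in which both the number of distinct units and the horizon are part of the input.

The main obstacle is that the units operate on up to $O(\log T)$ time scales, which interact through a demand that must be met in full. Remembering even one chosen unit per scale would take quasi-polynomially many states. We show that a constant number of bits per scale suffices. For each budget there is a constant-size *menu* of commitments, independent of the demand, that can replace any commitment within that budget at small extra cost.

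Several ingredients come from earlier work. Time is partitioned by the shifting technique [7]. Short subproblems are solved by the method that Khonji, Chau and Elbassioni [8] use for optimal power flow with discrete demands: guess the heavy items, solve a relaxation, replace the network constraints by a few linear comparisons with the relaxed optimum, and round a basic solution (see also [9]). The menus combine this rounding with the consecutive structure of extreme partitions [10]. Budget smoothing similar to ours appears in flow-time scheduling [11].

Sec. II defines the problem, and Sec. III reduces it to a problem on nested blocks of time. Sec. IV presents and analyzes the PTAS. Sec. V gives the hardness results and states what remains open.

## II. Problem Definition and Notations

### A. Unit Commitment Problem

There are $n$ units, located at $m$ generator buses, and the horizon consists of the periods $1,\dots,T$. Unit $i$ has the following rational data:

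- a bus $b_i$, and output limits $0\le \underline P_i\le \overline P_i$, with $\overline P_i>0$ and $Y_i\triangleq \overline P_i-\underline P_i$;
- a ramp limit $R_i>0$;
- minimum up and down times $U_i,D_i\in\{1,\dots,T\}$;
- a start-up cost $F_i\ge0$, and a cost $f_i>0$ per period of running at minimum output;
- a non-decreasing cost $g_i:[0,Y_i]\to\mathbb R_+$ for output above the minimum, with $g_i(0)=0$, which can be evaluated in polynomial time.

The subscript $i$ is omitted when the unit is clear.

A *trajectory* of a unit is a sequence $(x_t,y_t)_{t\in\mathbb Z}$ with finite support. Here $x_t$ is the on/off status, and the output is $p_t=\underline P x_t+y_t$. A *run* is a maximal interval of on-periods, and a *gap* is the interval between two consecutive runs. The operating constraints are

$$x_t\in\{0,1\},\quad 0\le y_t\le Yx_t,\quad |y_t-y_{t-1}|\le R\qquad\forall t,\tag{1}$$

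$$\text{every run has length at least }U,\tag{2}$$

$$\text{every gap has length at least }D.\tag{3}$$

The cost of a trajectory is
$$C_i=F_i\cdot(\text{number of runs})+\sum_t\big(f_ix_t+g_i(y_t)\big).$$

For each period, a polyhedron $\mathcal Q_t\subseteq\mathbb R^m$ describes the generation vectors that can serve the load. It is given by linear inequalities, possibly with auxiliary variables. A *schedule* has one trajectory per unit, and the problem is

$$\text{(UC)}\qquad \min\sum_i C_i\quad\text{subject to (1)–(3) for every unit, and}$$

$$\Big(\sum_{i:\,b_i=b}p_{i,t}\Big)_{b=1}^m\in\mathcal Q_t,\qquad t=1,\dots,T.\tag{4}$$

Three remarks on the model are in order.

1. A single bus with demand $d_t$ has $\mathcal Q_t=[d_t,\infty)$. A DC power flow model with line limits and curtailment also fits (4), with any number of lines and load buses.
2. Ramp limits apply to the output above the minimum, as in [12]. In (1) they also govern start-up and shut-down.
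3. A run may extend beyond the horizon and is then paid in full. No initial state is prescribed.

### B. Approximation Solutions

Let $\mathrm{Opt}$ be the optimal value of UC. An *$\alpha$-approximation* is a feasible schedule of cost at most $\alpha\,\mathrm{Opt}$. A PTAS finds a $(1+\epsilon)$-approximation in polynomial time for each fixed $\epsilon\in(0,\frac12]$. It is an FPTAS if the time is also polynomial in $1/\epsilon$.

A trajectory is *relaxed* if it satisfies (1)–(3) with $D$ replaced by
$$D'\triangleq\lceil(1-\epsilon)D\rceil .$$
A *relaxed schedule* consists of relaxed trajectories and satisfies (4) exactly. Note that $D'=D$ when $D<1/\epsilon$.

### C. Assumptions

The *time scale* of unit $i$ is $\tau_i\triangleq U_i+F_i/f_i$. Thus $\tau_i\ge1$, and every run costs at least $f_i\tau_i$.

A unit is *flexible* if $R_i\ge Y_i$. Its ramp limit is then vacuous, and we set $R_i=\overline P_i$. All other units are *ramp-limited*. The *ramp time* is $r_i\triangleq\overline P_i/R_i\ge1$. Like $U_i$ and $D_i$, it is taken to be at most $T$.

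Fix an integer $\kappa\ge1$. The assumptions are as follows.

- **A0:** The number $m$ is fixed, and each $\mathcal Q_t$ is upward closed. That is, surplus generation can be discarded.
- **A1:** $g_i(y')-g_i(y)\le\kappa f_i\,(y'-y)/\overline P_i$ for all $y\le y'$. Convexity is not required. A quadratic cost in $p$ with non-negative coefficients satisfies A1 if $2(\overline P_i/\underline P_i)^2\le\kappa$.
- **A2:** Each unit has $D_i\le\kappa$ or $F_i\ge f_i(D_i-1)$. The second alternative says that a shut-down shorter than $D_i$ would not save money.
- **A3:** Each ramp-limited unit has $\tau_i/\kappa\le r_i\le\kappa\tau_i$.

We also consider a weaker form of A2.

- **A2′:** Each unit has $D_i\le\kappa\tau_i$.

A2 and A3 hold whenever $U_i$, $D_i$, $F_i/f_i$ and $r_i$ are bounded numbers of periods, as in hourly models. They also allow unbounded time scales.

## III. Block Decomposition of UC

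Throughout Secs. III and IV we assume A0, A1, A2′ and A3. Let $\delta\le\epsilon^2/(c\kappa^2)$ be the reciprocal of an integer, where $c$ is a sufficiently large absolute constant. A *constant* may depend on $\epsilon$, $\kappa$ and $m$. In error estimates, $O(\cdot)$ hides only absolute constants.

First, raise $f_i$ to $\delta F_i/T$ wherever it is smaller. An affected unit has $\tau_i>\kappa T$, so it is flexible by A3, and the assumptions remain true. In an optimal schedule, we may delete its runs that miss $[1,T]$ and cut the others to $[1-T,2T]$. Its cost then grows by at most $3\delta F_i$, and only if it is started. So the optimum grows by a factor of at most $1+3\delta$. From now on, $\tau_i\le 2T/\delta$.

### A. Blocks, Patterns and Prices

A unit is *fast* if $\delta\tau<2$, and its *level* is then $h=0$. Otherwise it is *slow*, and its level is $h=\lfloor\log_2\delta\tau\rfloor$. All levels are at most $H\triangleq\lceil\log_22T\rceil$. Put $M\triangleq6\kappa/\delta$ and $K\triangleq M^2/\delta$. The *margin* of a unit is $\mu\triangleq M2^h$. Then

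$$2^h\le\tau<2^{h+1}/\delta,\qquad 3\kappa\tau<\mu\le M\tau,\qquad 2^h\le\delta\tau\ \text{ if the unit is slow}.\tag{5}$$

Fix a shift $\sigma\in\{0,\dots,K2^H-1\}$. At level $h$, the *slots* are the intervals $(k2^h-\sigma,(k+1)2^h-\sigma]$, and the *blocks* are the intervals $(kK2^h-\sigma,(k+1)K2^h-\sigma]$, for $k\in\mathbb Z$.

We keep only the blocks of levels $0,\dots,H+1$ that meet $[1,T]$. Under inclusion they form a tree in which each block has at most two children. Its leaves, the level-0 blocks, are called *windows*. Let $I^+$ be block $I$ together with $M$ more slots on each side.

Consider a unit and a block $I$ of its level, and let $\mathcal G\triangleq\{0,\delta,2\delta,\dots,1\}$. A *pattern* is a relaxed trajectory that vanishes outside $I^+$ and has the following form.

- For a fast unit, every $y_t$ is a multiple of $\delta R$ or equals $Y$.
- For a slow unit, the trajectory is given by a *word* $(X_k,q_k)_k$ indexed by the $K+2M$ slots of $I^+$. Here $X_k\in\{0,1\}$, $q_k\in\mathcal G$ and $q_k\le X_k$, and all $q_k=0$ if the unit is flexible. We set $x_t=X_k$ on slot $k$, and
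$$y_t=\max_k\big(q_k\overline P-\underline P-R\cdot\mathrm{dist}(t,\text{slot }k)\big)^+.\tag{6}$$

A word is *valid* for a unit if it gives a pattern. Every unit has a constant number of patterns; for a fast unit this follows from $Y/R\le\kappa\tau<2\kappa/\delta$. The pattern that is always off is called *idle*.

In each period $t\in I\cap[1,T]$, the unit receives a *credit*.

- A fast unit is credited with its output.
- A slow ramp-limited unit is credited with $q_k\overline P$, where $k$ is the slot of $t$.
- A slow flexible unit chooses a *dispatch level* $z_t\in\mathcal G$ with $z_t\le x_t$, and is credited with $z_t\overline P$.

Every unit has a *full* pattern, which is on throughout $I^+$ and is credited with $\overline P$ throughout $I$. For a fast unit, round $(Y-R\cdot\mathrm{dist}(t,I))^+$ up to an allowed value. For a slow ramp-limited unit, take $q_k=1$ inside $I$ and $q_k=0$ outside. For a slow flexible unit, take $z_t=1$. These are patterns because $\mu\ge\max\{U,r\}$.

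The *weight* $a_i$ is the largest integer power of two not exceeding $f_i\tau_i$. A pattern is *exposed* if it is on outside $I$, or in one of the first or last $\mu$ periods of $I$. Its *price* is its cost, plus a surcharge $10\mu f$ if it is exposed, rounded up to a multiple of $\delta a$. The price of dispatch level $z$ is $g((z\overline P-\underline P)^+)$, rounded up to a multiple of $\delta^2a2^{-h}$. By (5), this last rounding adds less than $2\delta f$.

A pattern has at most $K+2M$ runs and $(K+2M)\tau$ on-periods. Also $g\le\kappa f$ by A1, and $\kappa f\le a2^{-h}$ for a slow unit. Hence there is an integer constant $\Lambda$ such that

$$a\le\text{price of a non-idle pattern}\le\Lambda a,\qquad \text{price of a dispatch level}\le\min\{\Lambda f,\ a2^{-h}\}.\tag{7}$$

### B. The Block Problem

The problem $\mathrm{bUC}[\sigma]$ is to choose a pattern for every unit in every block of its level, together with dispatch levels. The credits, in place of the outputs, must satisfy (4). The objective is the total price.

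**Theorem 1.** *(a) A solution of $\mathrm{bUC}[\sigma]$ can be converted in polynomial time into a relaxed schedule whose cost is at most its price. (b) For some $\sigma$, there is a solution of price at most $(1+O(\kappa^2\delta/\epsilon))\,\mathrm{Opt}$.*

*Proof.* (a) Fix a unit. If it is slow and flexible, insert $y_t=(z_t\overline P-\underline P)^+$ into its patterns. Take the pointwise maximum of its patterns over all blocks. The result satisfies (1) and (2), and it costs at most the sum of their costs. Its output is at least the credit, so (4) holds by A0.

Now fill every gap shorter than $D'$ by setting $(x_t,y_t)=(1,0)$ on it. The two on-periods adjacent to such a gap are at most $\mu$ apart, by A2′ and (5). They come from the patterns of two different blocks, since each pattern is relaxed. If neither pattern were exposed, these periods would be more than $2\mu$ apart. So one pattern, say that of block $I$, is exposed.

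Each period of the gap is within $2\mu$ of both blocks, and hence within $2\mu$ of an end of $I$. There are at most $2(4\mu+1)\le10\mu$ such periods. Thus the surcharges pay for all the filling.

(b) Fix the trajectory of one unit in an optimal schedule. We cut it into pieces, round the pieces, and then choose $\sigma$.

*Cutting.* The piece for a block $I=[\alpha,\beta]$ agrees with the trajectory on $I$. If $x_\beta=1$, the piece is extended by $\lceil\kappa\tau\rceil$ on-periods with $y_t=(y_\beta-R(t-\beta))^+$. It is extended in the same way before $\alpha$ if $x_\alpha=1$, and it is off elsewhere. Since $\kappa\tau\ge\max\{U,r\}$, the piece satisfies (1)–(3). The pieces together cost at most $C_i$ plus $F+\lceil\kappa\tau\rceil(1+\kappa)f=O(\kappa\mu f)$ per extension.

*Rounding a fast unit.* Round each $y_t$ up to a multiple of $\delta R$, and cap it at $Y$. This preserves (1), because $R$ is a multiple of $\delta R$. By A1, each on-period costs at most $\kappa\delta f$ more.

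*Rounding a slow unit.* Set $X_k=1$ for every slot within distance $3\kappa\delta\tau$ of an on-period of the piece. Each run grows by at most $4\kappa\delta\tau$ on each side, so the result stays in $I^+$. Then fill all gaps shorter than $D'$. Such a gap has shrunk by more than $\epsilon D$, so its length is less than $D<8\kappa\delta\tau/\epsilon$. In total, $O(\kappa\delta\tau/\epsilon)$ on-periods are added per run, and no run is added.

If the unit is flexible, let $z_t$ be the least element of $\mathcal G$ with $z_t\overline P\ge p_t$. Its price is at most $g(y_t)+(\kappa+2)\delta f$, and is zero if the piece is off.

If the unit is ramp-limited, let $q_k$ be the least element of $\mathcal G$ such that $q_k\overline P\ge p_t$ throughout slot $k$. Let $\hat y$ be given by (6). Suppose $q_k>0$, and let $t^*$ be a period of largest output in slot $k$. Before taking the positive part, the $k$-th term of (6) is at most

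$$y_{t^*}-R|t-t^*|+\Delta,\qquad \Delta\triangleq\delta\overline P+R2^h\le\min\{2\kappa\delta\overline P,\ 2\kappa\delta\tau R\},$$

where the bound on $\Delta$ follows from (5) and A3.

By (1), $y_{t^*}-R|t-t^*|\le y_t$. Hence $\hat y_t\le y_t+2\kappa\delta\overline P$, and $g(\hat y_t)\le g(y_t)+2\kappa^2\delta f$.

If $t$ is at distance $d\ge1$ from the on-periods of the piece, then (1) also gives $y_{t^*}-R|t-t^*|\le-R(d-1)$. Wherever the rounded trajectory is off, we have $d>3\kappa\delta\tau\ge2\kappa\delta\tau+1$, and so $\hat y_t=0$. By (6), $\hat y$ is at most $Y$ and respects the ramp limit. Therefore the word is valid.

In all cases the credit is at least the original output. Every on-period costs at least $f$, and every run costs at least $f\tau\ge a$. So, apart from the surcharge, the price is at most $1+O(\kappa^2\delta/\epsilon)$ times the cost of the piece.

*Choosing the shift.* Call a block *critical* if the original trajectory is on in one of its first or last $2\mu$ periods. Only critical blocks have extensions or surcharges, which amount to $O(\kappa\mu f)$ per block.

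Choose $\sigma$ uniformly at random. A run of length $\lambda$ makes at most $2(\lambda+4\mu)/(K2^h)$ blocks critical in expectation. By (5), the expected extra price due to this run is
$$O(\kappa M/K)\,f\,(\lambda+4M\tau)=O(\kappa\delta)\,(F+f\lambda).$$
Summing over all runs and units proves (b). ∎

## IV. PTAS for Unit Commitment

### A. Menus and Budgets

The *type* of a slow unit consists of its bus, whether it is flexible, its set of valid words, their prices divided by $a_i$, and its dispatch prices divided by $a_i2^{-h}$. None of these depends on the block. By (7), the number of types is at most an integer constant $\Theta$.

A *class* is the set of slow units with a given level and type. Within a class, a unit matters to $\mathrm{bUC}[\sigma]$ only through the pair $(a_i,\overline P_i)$. A *plan* assigns a valid word to every unit of the class.

Given a class and a budget $W>0$, we form disjoint *bundles* of units. The constant $\theta\in(0,1)$ is fixed in Lemma 5.

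- For each weight in $(\theta W,W]$, keep the $\lfloor1/\theta\rfloor$ units of that weight with the largest $\overline P_i$, or all of them if there are fewer. Each kept unit is a bundle.
- Sort the units of weight at most $\theta W$ by non-increasing *density* $\overline P_i/a_i$. Let $N$ be the shortest prefix of weight at least $W$, or the whole list if there is none. Cut $N$ into consecutive bundles, closing a bundle as soon as its weight reaches $\theta W$.

Weights are powers of two, so there are at most $(2+\log_2\frac1\theta)/\theta+2$ bundles. The *menu* for budget $W$ consists of all plans that use one word on each bundle and leave all other units idle. Its size is at most a constant $\Gamma$.

An assignment of budgets to blocks of positive level is *smooth* if every budget is an integer power of four, the budgets of a parent and a child differ by a factor of at most four, and the root budget lies in $[4^{-H}\min_ia_i,\ 4\sum_ia_i]$.

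### B. PTAS Algorithm

The algorithm, called PTAS-UC, performs Steps 1–5 for every shift $\sigma$.

1. **States.** A *state* of a window specifies smooth budgets for its $H+1$ ancestors. For each ancestor and each class of that level, it also specifies a plan from the menu for that budget. Enumerate all states of all windows.

2. **Window problem.** A state leaves two kinds of *items* undecided in its window. Each fast unit is an item of weight $a_i$, and its options are its patterns. Each pair $(i,t)$, where $i$ is a slow flexible unit that is on in a period $t\in[1,T]$ of the window, is an item of weight $f_i$, and its options are the dispatch levels. The window problem is to choose options of least total price so that all credits together satisfy (4) in the window. The *top option* of an item is the full pattern or the level $z=1$.

3. **Guessing.** Let $G\triangleq mK\Lambda/\delta$. Enumerate all sets of at most $G$ items together with their options. If exactly $G$ items are guessed, make idle every other fast unit that is heavier than the lightest guessed item. If fewer are guessed, make all other fast units idle.

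4. **Relaxation and rounding.** For each guess, solve the linear program P1 in which every remaining item takes a convex combination of its options. Discard the guess if P1 is infeasible. Otherwise, form P2 from P1 by replacing (4) with at most $mK$ inequalities: at each bus and in each period, the total credit must be at least its value in the optimum of P1. Find a basic optimum of P2, and give every fractional item its top option. Keep the cheapest outcome over all guesses, and discard the state if there is none.

5. **Shortest path.** Join two states of consecutive windows if they agree on all common ancestors. The length of a state is the price found in Step 4, plus the prices of its plans for those ancestors whose first window is the current one. Find a shortest path from the first window to the last.

6. **Output.** Take the shortest path over all shifts, and convert it by Theorem 1(a). For every unit whose original data satisfy $F_i\ge f_i(D_i-1)$, fill the gaps shorter than $D_i$. If there is no path, report infeasibility.

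### C. Proving the Approximation Ratio

**Theorem 2.** *Fix $\epsilon$, $\kappa$ and $m$. On every feasible instance satisfying A0, A1, A2′ and A3, PTAS-UC returns in polynomial time a relaxed schedule of cost at most $(1+\epsilon)\,\mathrm{Opt}$. If A2 holds and $\epsilon<1/\kappa$, the schedule satisfies all constraints of UC. Hence UC has a PTAS under A0–A3.*

*Proof.* There are $K2^H$ shifts and polynomially many root budgets. For each root budget, a window has at most $(3\Gamma^\Theta)^{H+1}$ states. This is polynomial in $T$, since $H=\lceil\log_22T\rceil$. A window has at most $nK$ items, each with a constant number of options, and $G$ is a constant. So the running time is polynomial.

The credit of a top option is at least that of every other option of its item. By A0, every outcome of Step 4 therefore solves the window problem feasibly. The windows of a block are consecutive, so a path assigns a single plan to each class in each block. Thus every path defines a solution of $\mathrm{bUC}[\sigma]$ whose price is the length of the path.

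It remains to exhibit a short path. Take the shift and the solution from Theorem 1(b), and let $V$ be its price. For a block $I$ of positive level, let $w(I)$ be the total weight of the units of that level that are not idle in $I$. By (7), $\sum_Iw(I)\le V$.

If all $w(I)$ are zero, then all plans are idle and belong to every menu. Otherwise, let $W(I)$ be the least power of four that is at least
$$\max_J\ w(J)\,4^{-\mathrm{dist}(I,J)},$$
where the distance is taken in the tree of blocks. These budgets are smooth, and $W(I)\ge w(I)$. At most $3\cdot2^{d-1}$ blocks lie at distance $d\ge1$ from a given block, so

$$\sum_IW(I)\le4\sum_Jw(J)\Big(1+\sum_{d\ge1}3\cdot2^{d-1}4^{-d}\Big)\le10V.$$

Apply Lemma 5 below to every class in every block. Each application changes only that class in that block, and a level has at most $\Theta$ classes. We obtain a solution of price $V'\le(1+10\delta)V$ whose plans all come from the menus of smooth budgets. This solution defines a path.

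By Lemma 6, the length of this path is at most $V'+\delta(V'+\Phi)$, where $\Phi$ is the total weight of all pair items in all windows. The weight $f_i$ of a pair $(i,t)$ is part of the price of a pattern, so $\Phi\le V'$. Including the adjustment of $f_i$ in Sec. III, the output therefore costs at most

$$(1+3\delta)\big(1+O(\kappa^2\delta/\epsilon)\big)(1+10\delta)(1+2\delta)\,\mathrm{Opt}\le(1+\epsilon)\,\mathrm{Opt}.$$

Filling a gap in Step 6 costs at most $f_i(D_i-1)$ and saves $F_i$, so it does not increase the cost. Finally, if $D_i\le\kappa<1/\epsilon$, then $D_i'=D_i$. Hence (3) holds for every unit under A2. ∎

The first supporting lemma is standard.

**Lemma 3.** *Consider a feasible linear program in which each of $s$ items takes a convex combination of finitely many options, subject to $d$ further linear constraints. In a basic solution, at most $d$ items use more than one option.*

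*Proof.* A basic solution has at most $s+d$ positive variables, and each item has at least one. ∎

The next lemma shows that the bundles can imitate any assignment of bounded weight. For a set $S$ of units, write $a(S)=\sum_{i\in S}a_i$ and $P(S)=\sum_{i\in S}\overline P_i$.

**Lemma 4.** *Let $\nu\ge1$ be an integer, let $\eta\in(0,1]$, and form the bundles with $\theta=\eta/(2\nu(2\nu+3))$. Let $S_1,\dots,S_\nu$ be disjoint subsets of the class, of total weight at most $W$. Then there are disjoint unions of bundles $S_1',\dots,S_\nu',E$ such that*

$$a(S_j')\le a(S_j)\ \ \forall j,\qquad a(E)\le\eta W,\qquad \sum_j\big(P(S_j)-P(S_j')\big)^+\le P(E).\tag{8}$$

*Proof.* The sets contain at most $\lfloor1/\theta\rfloor$ units heavier than $\theta W$. If one of them was not kept, replace it by an unused kept unit of the same weight. This does not decrease capacity. These units are now bundles, and each goes to the corresponding $S_j'$. So we may assume that the sets contain only units of weight at most $\theta W$.

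Give label $j$ to the units of $S_j$ and label $0$ to all others, and put $S=\bigcup_jS_j$. If $S\not\subseteq N$, then $a(N)\ge W\ge a(S)$, and so $a(N\setminus S)\ge a(S\setminus N)$. Move the labels of $S\setminus N$ fractionally, weight for weight, to units of $N\setminus S$. These units have no smaller density. We obtain a fractional labeling $\xi$ of $N$ with

$$\sum_{i\in N}a_i\xi_{ij}=a(S_j),\qquad\sum_{i\in N}\overline P_i\xi_{ij}\ge P(S_j),\qquad j=1,\dots,\nu.\tag{9}$$

Call the $2\nu$ left-hand sides in (9) the *signature* of $\xi$. The signatures of all fractional labelings of $N$ form a polytope in $\mathbb R^{2\nu}$.

Each vertex of this polytope is the unique maximizer of every linear function in some open set. Choose such a function, with coefficients $(\alpha_j,\beta_j)$ and $\alpha_0=\beta_0=0$, so that for each unit the numbers $\alpha_j+\beta_j\overline P_i/a_i$, $0\le j\le\nu$, are distinct. The vertex is then the signature of the labeling that gives each unit the label with the largest number. These numbers are affine functions of the density, so each label wins on an interval of densities. Hence this labeling changes at most $\nu$ times along $N$.

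By Carathéodory's theorem, the signature of $\xi$ is a convex combination of at most $2\nu+1$ vertices. Replace $\xi$ by the same combination of their labelings. Now the vector $(\xi_{ij})_j$ changes at most $\nu(2\nu+1)$ times along $N$. Put into $E$ every bundle on which it is not constant.

Treat each remaining bundle as one item whose options are the labels. Fix the total contribution of these bundles to the signature by $2\nu$ equations, and pass to a basic solution. By Lemma 3, at most $2\nu$ bundles are fractional. Put them into $E$, and put each bundle with integral label $j\ge1$ into $S_j'$.

The set $E$ has at most $\nu(2\nu+3)$ bundles, each lighter than $2\theta W$, so $a(E)\le\eta W$. The final labeling still satisfies (9). Thus $a(S_j')\le a(S_j)$, and $P(S_j)-P(S_j')$ is at most the capacity that label $j$ receives from $E$. These capacities sum to at most $P(E)$. ∎

**Lemma 5.** *There is a constant $\theta$ with the following property. Suppose that, in a solution of $\mathrm{bUC}[\sigma]$, the non-idle units of a class in block $I$ have weight at most $W$. Then the plan and the dispatch levels of this class in $I$ can be changed so that the plan belongs to the menu for $W$, the total credit of the class does not decrease in any period, and the price increases by at most $\delta W/\Theta$.*

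*Proof.* Let $\eta=\delta/(\Theta(\Lambda+2K))$.

If the class is flexible, we first reduce the number of different dispatch vectors. By (7), the dispatch price of the class in one period is at most $W2^{-h}$. Group the periods of $I\cap[1,T]$ by their slot and by this price rounded up to a multiple of $\eta W2^{-h}$. There are at most $K(1/\eta+1)$ groups.

In each group, choose a period in which the class has the largest total credit, and copy its dispatch levels to the whole group. This is allowed because the same units are on throughout a slot. No total credit decreases. The price grows by at most $\eta W2^{-h}$ per period, and so by at most $\eta KW$ in total.

Label each non-idle unit by its word and, if the class is flexible, by its dispatch level in each group. The number of labels is at most a constant $\nu$, which does not depend on $\theta$. Let $S_j$ be the set of units with label $j$. A unit $i$ of the class that follows label $j$ pays $c_ja_i$ and is credited with $u_{j,t}\overline P_i$ in period $t$. Here $c_j\ge0$ and $u_{j,t}\in[0,1]$ do not depend on $i$.

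Choose $\theta$ as in Lemma 4, and apply that lemma. Let the units of $S_j'$ follow label $j$. Give the units of $E$ the full pattern, with $z_t=1$ if they are flexible, and leave the rest idle. This plan belongs to the menu. By (8), its total credit in period $t$ is
$$\sum_ju_{j,t}P(S_j')+P(E)\ \ge\ \sum_ju_{j,t}P(S_j).$$
The sets $S_j'$ pay no more than the sets $S_j$ did. By (7), the set $E$ pays at most $(\Lambda+K)\eta W$. The total increase is at most $(\Lambda+2K)\eta W=\delta W/\Theta$. ∎

**Lemma 6.** *Suppose that a window problem is feasible, with optimal price $v$, and that its pair items have total weight $\phi$. Then Steps 3 and 4 find a solution of price at most $v+\delta(v+\phi)$.*

*Proof.* Fix an optimal solution. Call an item *active* if it is a pair or a non-idle fast unit. By (7), the active items have total weight at most $v+\phi$. If there are fewer than $G$ of them, one guess is the optimal solution itself.

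Otherwise, consider the guess consisting of the $G$ heaviest active items with their optimal options. The optimal solution is feasible for P1, and the optimum of P1 is feasible for P2. Hence P2 has value at most $v$.

Every item left free by this guess has weight at most $(v+\phi)/G$. By Lemma 3, at most $mK$ items are fractional. By (7), their top options together cost at most $mK\Lambda(v+\phi)/G=\delta(v+\phi)$. ∎

**Remark 1.** With $m=1$, flexible units, $\underline P_i=0$ and $U_i=D_i=1$, UC contains the right-sizing problem of [6] with time-independent costs and individually listed servers. Theorem 2 gives a PTAS for this problem under A1, for any number of server types.

## V. Discussion

This section examines how far Theorem 2 can be improved. The first two proofs reduce from Partition, which asks whether positive integers $w_1,\dots,w_n$ with sum $w$ can be split into two parts of equal sum. Both use $m=1$ and units with $\underline P_i=\overline P_i=w_i$, $f_i=1$ and $F_i=0$.

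**Theorem 7.** *Unless P=NP, UC has no FPTAS under A0–A3, even for $m=\kappa=1$ and $T=3$.*

*Proof.* Let $U_i=2$ and $D_i=1$, and let the demands be $w/2,\ w,\ w/2$. Every unit must be on in period 2, so the cost is an integer that is at least $2n$. It equals $2n$ exactly when each unit runs only in $\{1,2\}$ or only in $\{2,3\}$. Such a schedule can meet the demands if and only if a partition exists. An FPTAS with $\epsilon=1/(3n)$ would decide this. ∎

Next, some bound on the minimum down times is needed, even for relaxed schedules.

**Theorem 8.** *Fix $\gamma\in(0,1)$, and assume only A0, A1 and A3. Unless P=NP, no polynomial-time algorithm always finds a schedule of cost at most $T^{1-\gamma}\,\mathrm{Opt}$, even if it may halve all minimum down times.*

*Proof.* Let $T$ be the least even integer above $(2n)^{1/\gamma}$, and let $U_i=1$ and $D_i=T$. The demand is $w/2$ in periods $1$ and $T/2+1$, and zero otherwise. If a partition exists, then $\mathrm{Opt}\le n$. If not, some unit is on in both periods. A gap between them would be shorter than $T/2$, so this unit stays on and costs more than $T/2>T^{1-\gamma}n$. ∎

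Assumption A1 cannot be dropped either. We use the following theorem of [13]. Under the Exponential Time Hypothesis (ETH), there is a constant $\gamma\in(0,1)$ for which the following problem has no algorithm with running time $\psi(k)\cdot\mathrm{poly}(\text{input size})$, for any computable $\psi$. Given $k$ variables over an alphabet $\{1,\dots,A\}$ and $J$ constraints on pairs of variables, decide whether all constraints can be satisfied or every assignment violates at least $\gamma J$ of them.

We may assume $J\le2k^2$. To see this, merge the constraints on each pair of variables, repeat the merged constraint $\lceil k^2\rho\rceil$ times if it represents a fraction $\rho$ of all constraints, and halve $\gamma$.

**Theorem 9.** *Under ETH, UC with step-function costs has no PTAS, even if $m=1$, A0 holds, all units are flexible, and $U_i=D_i=1$.*

*Proof.* Create a unit for every constraint $e$ and every pair of values satisfying $e$. Let $\mathrm{val}_i(v)$ be the value that unit $i$ gives to variable $v$. Impose two kinds of inequalities on a set $S$ of units. First, $S$ contains a unit of every constraint. Second, for each ordered pair $e\ne e'$ and each variable $v$ that they share,
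$$\sum_{i\in S\text{ of }e}\mathrm{val}_i(v)+\sum_{i\in S\text{ of }e'}\big(A-\mathrm{val}_i(v)\big)\ge A.$$

A satisfying assignment gives a solution with $J$ units. Conversely, in a solution with fewer than $(1+\gamma)J$ units, more than $(1-\gamma)J$ constraints have exactly one unit. These units agree on shared variables, so some assignment violates fewer than $\gamma J$ constraints.

Write the inequalities as $\sum_{i\in S}w_{il}\ge d_l$ for $l=1,\dots,L$, where $w_{il}\in\{0,\dots,A\}$ and $L\le3J^2$. Let $B=nA+1$ and $u_{il}=\sum_{l'\le l}w_{il'}B^{l'}$. The terms with $l'<l$ sum to less than $B^l$ over all units. Hence inequality $l$ holds if and only if $\sum_{i\in S}u_{il}\ge d_lB^l$.

Let $Z=\lceil8LJ/\gamma\rceil$. For each $l$, the horizon has $Z^{L-l}$ periods with demand $d_lB^l$, so $T$ is bounded by a function of $k$. Set $\underline P_i=0$, $\overline P_i=u_{iL}$, $F_i=1$, $f_i=\gamma/(4T)$, and
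$$g_i(y)=2JZ^{l-1-L}\qquad\text{for }u_{i,l-1}<y\le u_{il}.$$

If the constraints are satisfiable, run the $J$ corresponding units throughout, with output $u_{il}$ in the periods of inequality $l$. The cost is at most $J+\gamma J/4+2LJ^2/Z\le(1+\gamma/2)J$.

Now suppose that every assignment violates at least $\gamma J$ constraints. Let $S$ be the set of units started by a feasible schedule. If $S$ satisfies all inequalities, its start-ups cost at least $(1+\gamma)J$. If $S$ violates inequality $l$, then some unit exceeds $u_{il}$ in each of the $Z^{L-l}$ corresponding periods, at a total cost of at least $2J$. A $(1+\gamma/4)$-approximation would therefore separate the two cases. ∎

Both parts of A0 are needed already for $T=1$. If surplus cannot be discarded, feasibility contains Subset Sum. If $m$ is unbounded, (4) can express Set Cover.

Two questions are not settled here. We do not know whether A3 can be removed. Under A2′ alone, we obtain a relaxed schedule, and we do not prove that a PTAS with exact minimum down times exists.

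## VI. Conclusion

Unit commitment with any number of distinct units and any horizon has a PTAS under A0–A3, and it has no FPTAS unless P=NP. The algorithm combines constant-size menus with smooth budgets, so that all time scales together need only polynomially many states. The degree of the polynomial grows very quickly with $\kappa$ and $1/\epsilon$. The result therefore concerns worst-case approximability, and no computational evaluation is claimed.
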